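\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}
\newcommand\E{\operatorname{\mathbb E}}
\newcommand\tr{\operatorname{tr}}
\newcommand\cum{\operatorname{cum}}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\cP{\mathcal P}
\newcommand\cK{\mathcal K}
\newcommand\cN{\mathcal N}
\newcommand\cU{\mathcal U}
\newcommand\one{\mathbf 1}
\newcommand\op{_{\mathrm{op}}}
\newcommand\Fr{_{\mathrm F}}
\newcommand\nn{^{(n)}}
\newcommand\fnt{{\lfloor nt\rfloor}}
\newcommand\ip[1]{\langle#1\rangle}
\newcommand\eps{\varepsilon}

\title{Uncovering an arbitrary graph}
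\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The vertices of a graph are revealed in random order, in discrete or
continuous time. Janson proved that the number of visible edges is
asymptotically a Gaussian process, under conditions that exclude dense
graphs and large degrees. We remove these conditions. We give a necessary
and sufficient condition for convergence and determine exactly which limits
occur. Besides a Gaussian part, they may contain jumps and squares of
Brownian bridges. For the number of copies of any fixed graph, we prove
tightness, find the form of all limits, and give a necessary and sufficient
condition for the limits to be Gaussian.
\end{abstract}

\maketitle

\section{Introduction}

Take a graph with $n$ vertices and reveal the vertices in a uniformly random
order. A subgraph is \emph{visible} once all its vertices have been
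revealed. We study the number of visible edges, or of visible copies of a
fixed graph $H$, as a stochastic process, for a sequence of graphs $G_n$.
In \emph{discrete time} one vertex appears at each step. In
\emph{continuous time} the vertices appear at independent uniform times.

Hackl, Panholzer and Wagner \cite{HPW} found a Gaussian limit for the edges
of a random labelled tree. Janson \cite[Theorem 3.6]{J} obtained Gaussian
limits for general graphs, assuming that the normalizing constant is $o(n)$
and that the maximum degree is of smaller order than this constant. He made
a conjecture on the limits that appear when the degree condition fails
\cite[Remark 4.10]{J}, and left open the conditions needed for other
subgraphs \cite[Section 9]{J}.

We treat all graphs, in both versions. For edges, Theorem~\ref{T1} says
exactly when the process converges and Theorem~\ref{T2} says exactly which
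limits occur. The conjecture turns out to be false (Example~\ref{Edense}).
Theorems~\ref{T3} and~\ref{T4} treat every $H$. For example, if vertex $i$
lies in $t_i$ copies of $H$, then the continuous-time process is
asymptotically Gaussian if and only if $\max_it_i^2=o(\sum_it_i^2)$.

Much is known for independent variables at one fixed time. Bhattacharya,
Das, Mukherjee and Mukherjee \cite{BDMM} split the limits of a quadratic form
with $0$--$1$ coefficients into a Gaussian part, a chi-square part and a
part due to vertices of high degree. Theorem~\ref{T1} follows this pattern.
Criteria for normality are given in \cite{BDM} for subgraph counts (by
fourth moments, for small sampling probabilities) and in \cite{Athreya} for
monochromatic edges. Herry, Malicet and Poly \cite{HMP} proved that limits
of polynomials of bounded degree in i.i.d.\ variables are polynomials in
these variables and in independent Gaussian ones. Refined versions for
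Gaussian polynomials are due to Assaad \cite{Assaad} and Jones \cite{Jones}.
Thus the general form of the marginals in Theorem~\ref{T3}(i) is essentially
known in continuous time. The discrete-time edge count also occurs in
graph-based statistical tests, where sufficient conditions for Gaussian
limits are given in \cite{CZ,ZC,WCCZ}; those in \cite{WCCZ} allow
$G(n,\frac12)$. Our contribution is the description of the whole process
without hypotheses, together with the converse statements.

We use the martingales and the random change of time from \cite{J}, but
replace the martingale limit theorem by an expansion into products of
asymptotically Gaussian factors. The idea of such expansions comes from
\cite{DS,HMP} (see also \cite{Assaad,Jones}), and the condition imposed on
the factors is a form of those in \cite{deJong,NP}.

Section~\ref{Snot} contains notation, Section~\ref{Smain} the results and
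Section~\ref{Sex} examples. The expansion is developed in
Section~\ref{Sdec}, and the theorems are proved in Sections~\ref{Spf}
and~\ref{Sreal}. Two lemmas on discrete time are in Appendix~\ref{App}.

\section{Notation and preliminaries}\label{Snot}

\subsection{General notation}
Limits are as $n\to\infty$, where $n$ may run through any infinite set of
integers. Constants $C$ do not depend on $n$. Processes converge in $D[0,1]$
with the Skorohod topology, and a \emph{limit point} is a limit in
distribution along a subsequence. Real random variables are
\emph{asymptotically normal} if they converge to $N(0,1)$ after some affine
normalization. We write $\|\cdot\|$, $\|\cdot\|\op$ and $\|\cdot\|\Fr$ for
the Euclidean, operator and Frobenius norms, $v'$ for the transpose of $v$,
and $\one$ for the all-ones vector. For graphons, see \cite{Lovasz}.

\subsection{Weighted counts}
Let $T_1,\dots,T_n$ be independent and uniform on $[0,1]$, with order
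statistics $\tau_1<\dots<\tau_n$ and $\tau_0:=0$. Put
$I_i(t):=1\{T_i\le t\}$ and $\xi_i(t):=I_i(t)-t$.

Let $\cP_k$ be the space of polynomials
$f=\sum_{S\subseteq[n],\,|S|=k}f(S)\prod_{i\in S}x_i$, with the inner product
$\ip{f,g}=\sum_Sf(S)g(S)$. Let $f[t]$ be the value of $f$ at
$x=(\xi_i(t))_i$. For $f=(f_1,\dots,f_r)$ with $f_k\in\cP_k$, put
\[
 X_f(t):=\sum_{k=1}^rt^{r-k}f_k[t].
\]
For $f\in\cP_1$, let $\|f\|_\flat:=\max_i|f(i)|$. For $f\in\cP_k$ with
$k\ge2$, let $\|f\|_\flat$ be the largest operator norm of the
\emph{flattenings}
\[
 \bigl(f(S\cup T)\bigr)_{|S|=p,\ |T|=k-p},\qquad 1\le p<k,
\]
where the entry is $0$ if $S\cap T\ne\emptyset$. For every $i$ we have
\begin{equation}\label{infl}
 \sum_{S\ni i}f(S)^2\le\|f\|_\flat^2\le C\|f\|^2.
\end{equation}

Fix $r\ge1$, let $n\ge2r$, and let $w=w\nn\in\cP_r$. The total weight of the
visible $r$-sets is $X(t):=\sum_Rw(R)\prod_{i\in R}I_i(t)$ in continuous
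time, and $\dot X_m:=X(\tau_m)$ in discrete time. To count copies (or
induced copies) of a graph $H$ with $r$ vertices, let $w(R)$ be the number
of copies with vertex set $R$.

\emph{Continuous time.} Define $w_k\in\cP_k$ by
$w_k(S):=\sum_{R\supseteq S}w(R)$, and let
\[
 \sigma^2:=\sum_{k=1}^r\|w_k\|^2,\qquad f_k:=\frac{w_k}\sigma,\qquad
 Z_n(t):=\frac{X(t)-\E X(t)}{\sigma}.
\]
Substituting $I_i=t+\xi_i$ shows that $Z_n=X_f$.

\emph{Discrete time.} Let $\partial:=\sum_i\partial/\partial x_i$. A
polynomial $h$ is \emph{harmonic} if $\partial h=0$, that is, if
$h(x+t\one)=h(x)$ for all $t$; cf.\ \cite{FM}. The adjoint of $\partial$ is
given by $\partial^*h(S)=\sum_{i\in S}h(S\setminus\{i\})$, and
\begin{equation}\label{comm}
 \partial\partial^*-\partial^*\partial=n-2k\qquad\text{on }\cP_k.
\end{equation}
Hence $\partial^*$ is injective on $\cP_k$ for $k<r$. Since
$\cP_k=\ker\partial\oplus\partial^*\cP_{k-1}$, there are unique harmonic
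$h_k\in\cP_k$, $0\le k\le r$, with
\begin{equation}\label{harm}
 w(R)=\sum_{S\subseteq R}h_{|S|}(S).
\end{equation}
Put $\dot w_k:=\binom{n-k}{r-k}h_k$, and in this version let
\[
 \sigma^2:=\sum_{k=1}^r\|\dot w_k\|^2,\qquad f_k:=\frac{\dot w_k}\sigma,
 \qquad Z_n(t):=\frac{\dot X_\fnt-\E\dot X_\fnt}{\sigma}.
\]
By Lemma~\ref{Ltime}, $Z_n$ and $X_f$ have the same limits.

We use the same symbols in the two versions in order to treat them together.
We always assume $\sigma>0$, so that $\sum_k\|f_k\|^2=1$.

\subsection{Edges}
Let $G_n$ have vertex set $[n]$, edge set $E$, adjacency matrix $A$, degrees
$d_i$, mean degree $\bar d$ and density $\rho_n:=|E|/\binom n2$. Put
$\delta_i:=d_i-\bar d$. In continuous time, define
\[
 \beta^2:=\sum_id_i^2+|E|,\qquad v_i:=d_i/\beta,\qquad M:=A/\beta,
\]
and in discrete time
\[
 \beta^2:=\sum_i\delta_i^2+\binom n2\rho_n(1-\rho_n),\quad
 v_i:=\frac{\delta_i}\beta,\quad
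 M:=\frac{A-\rho_n(\one\one'-\mathrm{Id})}\beta.
\]
In both cases $\|v\|^2+\frac12\|M\|\Fr^2=1$. For the edge count,
\eqref{harm} holds with $h_0=\rho_n$, $h_1(i)=\delta_i/(n-2)$ and
$h_2(ij)=A_{ij}-\rho_n-h_1(i)-h_1(j)$. Hence $\sigma/\beta\to1$ and, in norm,
\begin{equation}\label{fedge}
 f_1=\sum_iv_ix_i+o(1),\qquad f_2=\sum_{i<j}M_{ij}x_ix_j+o(1).
\end{equation}
In continuous time $\sigma=\beta$ and there are no error terms.

For edges we assume $\beta\to\infty$. This says only that the number of
edges tends to infinity, and in discrete time also the number of non-edges.
(Theorem~\ref{T3} does not need even this.)

\subsection{The limit processes}
Let $J_l(t):=1\{U_l\le t\}-t$ for $l\ge1$, with $U_l$ uniform on $[0,1]$. For
$k\ge1$ and $j\ge0$, let $Y_{kj}$ be a continuous centred Gaussian process
on $[0,1]$ with covariance $(s(1-t))^k$ for $s\le t$. All these processes
are independent. We write $B_j:=Y_{1j}$, which is a Brownian bridge, and
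$Y:=Y_{20}$.

An \emph{index} $\alpha=(\Lambda,m)$ consists of a finite set $\Lambda$ of
positive integers and a finitely supported array of integers $m_{kj}\ge0$.
Its weight is $|\alpha|:=|\Lambda|+\sum km_{kj}$. Using Wick powers
\cite[Chapter 3]{GHS}, define
\[
 \Phi_\alpha(t):=\prod_{l\in\Lambda}J_l(t)
 \prod_{k,j}\frac{{:}Y_{kj}(t)^{m_{kj}}{:}}{\sqrt{m_{kj}!}},\qquad
 Z_c(t):=\sum_{1\le|\alpha|\le r}c_\alpha t^{r-|\alpha|}\Phi_\alpha(t).
\]
Then
\begin{equation}\label{orth}
 \E\Phi_\alpha(s)\Phi_{\alpha'}(t)=1\{\alpha=\alpha'\}(s(1-t))^{|\alpha|},
 \qquad s\le t.
\end{equation}
If $\sum c_\alpha^2<\infty$, the series $Z_c$ converges in mean square for
the supremum norm, by Lemma~\ref{Lmax}. It can jump only at the times $U_l$.

\section{Main results}\label{Smain}

We begin with edges. A \emph{parameter} $\Theta=(\theta,\lambda,\mu,a,b)$
consists of real sequences $(\theta_i)_{i\ge1}$, $(\lambda_j)_{j\ge1}$,
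$(\mu_j)_{j\ge1}$ and numbers $a,b\ge0$, such that $\mu_j=0$ whenever
$\lambda_j=0$, and
\begin{equation}\label{norm}
 \sum_i\theta_i^2+\sum_j\mu_j^2+a^2+\frac12\sum_j\lambda_j^2+b^2=1.
\end{equation}
Define
\begin{multline}\label{ZT}
 Z_\Theta(t):=atB_0(t)+bY(t)+t\sum_i\theta_iJ_i(t)\\
 +\sum_j\Bigl(\frac{\lambda_j}2\bigl(B_j(t)^2-t(1-t)\bigr)+\mu_jtB_j(t)\Bigr).
\end{multline}

\begin{theorem}\label{T1}
Consider the edge count, in either version, for any graphs $G_n$ with
$\beta\to\infty$. Then $(Z_n)$ is tight, and the following are equivalent.
\begin{enumerate}
\item $Z_n$ converges in distribution in $D[0,1]$.
\item $Z_n(t)$ converges in distribution for infinitely many $t\in[0,1]$.
\item The numbers $\sum_iv_i^p$ $(p\ge2)$, $\tr M^p$ $(p\ge3)$ and $v'M^pv$
$(p\ge1)$ converge, for all integers $p$ in these ranges.
\end{enumerate}
In this case there is a parameter $\Theta$ such that
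\begin{equation}\label{rel}
\begin{aligned}
 \|v\|^2&\to\sum_i\theta_i^2+\sum_j\mu_j^2+a^2,&\quad
 \sum_iv_i^p&\to\sum_i\theta_i^p\quad(p\ge3),\\
 \tr M^p&\to\sum_j\lambda_j^p\quad(p\ge3),&
 v'M^pv&\to\sum_j\mu_j^2\lambda_j^p\quad(p\ge1),
\end{aligned}
\end{equation}
and $Z_n\dto Z_\Theta$ for every such $\Theta$.
\end{theorem}

\begin{corollary}\label{C1}
In the setting of Theorem~\ref{T1}, the following are equivalent.
\begin{enumerate}
\item All limit points of $(Z_n)$ are Gaussian.
\item $Z_n(t)$ is asymptotically normal for some fixed $t\in(0,1)$.
\item $\max_i|v_i|\to0$ and $\|M\|\op\to0$.
\end{enumerate}
The condition $\|M\|\op\to0$ always holds in continuous time. It holds in
discrete time if $\rho_n(1-\rho_n)\to0$ or $\beta/n\to\infty$. All limit
points are continuous if and only if $\max_i|v_i|\to0$.
\end{corollary}

The next theorem says which parameters occur. We call a graphon $W$
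\emph{$\rho$-regular} if $\int_0^1W(x,y)\,dy=\rho$ for a.e.\ $x$.

\begin{theorem}\label{T2}
The process $Z_\Theta$ is the limit for some graphs with $\beta\to\infty$ if
and only if the following holds.
\begin{enumerate}
\item In continuous time: $\lambda=0$, all $\theta_i\ge0$, and $a^2\ge2b^2$.
\item In discrete time, with $\omega:=(2b^2+\sum_j\lambda_j^2)^{1/2}$: either
$\omega=0$ and the non-zero $\theta_i$ all have the same sign, or $\omega>0$
and there are $\rho\in(0,1)$ and a $\rho$-regular graphon $W$ with the
following property. With $\kappa:=\sqrt{\rho(1-\rho)}/\omega$, the non-zero
eigenvalues of the kernel $W-\rho$, with multiplicities, are the non-zero
$\kappa\lambda_j$, and $-\rho\le\kappa\theta_i\le1-\rho$ for all $i$.
\end{enumerate}
\end{theorem}

\begin{remark}
The limits in \cite[Theorem 3.6]{J} are, up to scaling, the first two terms
of \eqref{ZT}. The hypotheses there imply $\rho_n\to0$ and, unless the limit
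there is zero, that $\max_i|v_i|\to0$ and $\|v\|$ converges. The centring
$t^2|E|$ used there differs from ours by $O(\bar d)$, which is then
negligible. As in \cite{J}, random graphs can be handled by conditioning: if
$\beta\to\infty$ and \eqref{rel} hold in probability, with $\Theta$
non-random, then $Z_n\dto Z_\Theta$.
\end{remark}

We turn to general subgraphs, and more generally to arbitrary real weights.

\begin{theorem}\label{T3}
Fix $r$ and consider either version.
\begin{enumerate}
\item For any weights $w\nn\in\cP_r$, the sequence $(Z_n)$ is tight, and
every limit point is distributed as some $Z_c$ with $\sum c_\alpha^2=1$.
Conversely, every such $Z_c$ is the limit for some weights.
\item All limit points are Gaussian if and only if $\|f_k\|_\flat\to0$ for
$1\le k\le r$. If this holds and $\|f_k\|\to b_k$ for each $k$, then
\begin{equation}\label{gauss}
 Z_n(t)\dto\sum_{k=1}^rb_kt^{r-k}Y_{k0}(t)\qquad\text{in }D[0,1].
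\end{equation}
\end{enumerate}
\end{theorem}

For subgraph counts the weights are non-negative, and $w_1(i)$ is the number
of copies that contain $i$. The criterion then simplifies.

\begin{theorem}\label{T4}
Suppose that all $w(R)\ge0$, and let $\Delta:=\max_iw_1(i)$.
\begin{enumerate}
\item In either version, all limit points are Gaussian if $\Delta=o(\sigma)$.
\item In continuous time, every limit point is the sum of a process of the
form in \eqref{gauss} and an independent series involving only the $J_l$.
Moreover, the condition
\begin{equation}\label{noether}
 \Delta^2=o\Bigl(\sum_iw_1(i)^2\Bigr)
\end{equation}
is necessary and sufficient both for all limit points to be Gaussian and,
for any fixed $t\in(0,1)$, for $Z_n(t)$ to be asymptotically normal.
\end{enumerate}
\end{theorem}

For signed weights one time is not enough, since $J_1(\frac12)B_1(\frac12)$
is normal. We have no analogue of Theorem~\ref{T2} for general $H$.

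\begin{problem}
For a given $H$, which $Z_c$ arise from counting copies of $H$?
\end{problem}

\section{Examples}\label{Sex}

\begin{example}
For the edges of any sequence of trees, Corollary~\ref{C1} gives
$\lambda=0$. Every limit point is thus a Gaussian process plus an
independent jump part. For the star $K_{1,n-1}$ we have $\theta_1=1$, and
the limit is $tJ_1(t)$ in both versions.
\end{example}

\begin{example}\label{Edense}
Let $G_n$ be regular graphs converging to a graphon $W$ of density
$\rho\in(0,1)$, and let $\ell_j$ be the eigenvalues of $W-\rho$. Consider
edges in discrete time. Then $v=0$, $\beta^2\sim n^2\rho(1-\rho)/2$ and
$\sum\ell_j^2=\iint W^2-\rho^2$. The limit in Theorem~\ref{T1} is
continuous, so we may interpolate $\dot X_m$ linearly. Since
$\E\dot X_m=\rho_n\binom m2$, we obtain
\begin{multline*}
 \frac{\dot X_{nt}-t^2|E|}{n}\dto
 \Bigl(\frac12\iint W(1-W)\Bigr)^{1/2}Y(t)\\
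 +\frac12\sum_j\ell_j\bigl(B_j(t)^2-t(1-t)\bigr)-\frac\rho2t(1-t).
\end{multline*}
For $K_{n/2,n/2}$ this is $-B_1(t)^2/4$, as found in \cite[Example 4.11]{J}.
It was conjectured in \cite[Remark 4.10]{J} that continuous limits obtained
by interpolation when the degree condition fails are always of that kind,
and in particular not normal. However, Paley graphs have $W\equiv\frac12$,
and the limit is the Gaussian process $Y(t)/\sqrt8-t(1-t)/4$. In general,
the limit above is Gaussian exactly when $W$ is constant.
\end{example}

\section{A decomposition into monomials}\label{Sdec}

\subsection{A maximal inequality}

\begin{lemma}\label{Lmax}
Let $f\in\cP_k$, $k\ge1$. Then $(1-t)^{-k}f[t]$ is a martingale on $[0,1)$,
and for $0<u<1$,
\[
 \E\sup_{t\le u}f[t]^2=\E\sup_{t\ge1-u}f[t]^2
 \le4\Bigl(\frac u{1-u}\Bigr)^k\|f\|^2.
\]
In particular, $\E\sup_tf[t]^2\le8\|f\|^2$. The same holds for a finite sum
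$\sum_{|\alpha|=k}c_\alpha\Phi_\alpha$, with $\sum c_\alpha^2$ in place of
$\|f\|^2$.
\end{lemma}

\begin{proof}
The $\xi_i(t)/(1-t)$ are independent martingales \cite[Lemma 6.1]{J}, and
$\E f[t]^2=(t(1-t))^k\|f\|^2$. Doob's inequality gives the bound on $[0,u]$.
Replacing each $T_i$ by $1-T_i$ turns $f[t]$ into $(-1)^kf[(1-t)-]$, which
gives the equality.

The process $(1-t)^{-k}Y_{kj}(t)$ is a Brownian motion at time
$(t/(1-t))^k$, so its Wick powers are martingales. Also $Y_{kj}(1-t)$ has
the same law as $Y_{kj}(t)$, as a process. Hence the same proof applies to
the $\Phi_\alpha$, by \eqref{orth}.
\end{proof}

\subsection{Convergence of monomials}
For $f\in\cP_k$ and $g\in\cP_l$, let $f\diamond g\in\cP_{k+l}$ be the product
$fg$ with all terms that contain a square deleted. This product is
commutative and associative, and $\|f\diamond g\|\le C\|f\|\|g\|$. For
$k\ge2$,
\begin{equation}\label{dual}
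 \|f\|_\flat=\max\bigl\{\ip{f,g\diamond h}:1\le p<k,\ g\in\cP_p,\
 h\in\cP_{k-p},\ \|g\|=\|h\|=1\bigr\}.
\end{equation}
Given distinct vertices $i_l$ and polynomials $g_{kj}\in\cP_k$, define the
\emph{monomials}
\begin{equation}\label{mono}
 e_\alpha:=\prod_{l\in\Lambda}x_{i_l}
 \prod_{k,j}\frac{g_{kj}^{m_{kj}}}{\sqrt{m_{kj}!}}\in\cP_{|\alpha|},
\end{equation}
where all products and powers are taken with respect to $\diamond$.
Polynomials of different degrees are regarded as orthogonal.

\begin{lemma}\label{Lmono}
Suppose that we have finitely many distinct vertices $i_l$ and finitely many
$g_{kj}\in\cP_k$, all depending on $n$, such that
\begin{equation}\label{frame}
 \|g_{kj}\|_\flat\to0,\qquad\ip{g_{kj},g_{kj'}}\to1\{j=j'\}.
\end{equation}
Then $\ip{e_\alpha,e_{\alpha'}}\to1\{\alpha=\alpha'\}$. If
$f=\sum_{1\le|\alpha|\le r}c_\alpha e_\alpha$ with fixed $c_\alpha$, then
$X_f\dto Z_c$.
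\end{lemma}

\begin{proof}
In Steps 1 and 2, all indices have $\Lambda=\emptyset$.

\emph{Step 1: moments.} We claim that for any indices
$\alpha_1,\dots,\alpha_Q$ and any times $t_1,\dots,t_Q$,
\begin{equation}\label{mom}
 \E\prod_qe_{\alpha_q}[t_q]\to\E\prod_q\Phi_{\alpha_q}(t_q).
\end{equation}
We ignore the constants $\sqrt{m_{kj}!}$, which are the same on both sides.
Write each factor $g\in\cP_k$ of each monomial as
$\sum u(j_1,\dots,j_k)x_{j_1}\cdots x_{j_k}$, where $u$ is symmetric and
vanishes if two arguments coincide. Let $u_1,\dots,u_L$ be these functions,
listed with repetitions, and call their arguments \emph{legs}. A leg of
$e_{\alpha_q}$ is given the time $t_q$.

An assignment $\mathbf j$ of vertices to the legs defines a partition
$\pi(\mathbf j)$ of the legs into level sets. The left side of \eqref{mom} is
\[
 \sum_{\mathbf j}\psi(\pi(\mathbf j))\prod_\nu u_\nu(\mathbf j).
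\]
Here $\psi(\pi)=0$ if a block of $\pi$ contains two legs of the same
$e_{\alpha_q}$. Otherwise $\psi(\pi)$ is the product over the blocks of
$\E\prod_t\xi_1(t)$, where $t$ runs through the times of the legs in the
block. In particular, $\psi(\pi)=0$ if $\pi$ has a singleton.

By M\"obius inversion, $\psi(\pi)=\sum_{\pi'\le\pi}\hat\psi(\pi')$, where
the sum is over refinements of $\pi$ and $\hat\psi$ does not depend on $n$.
Since singletons persist under refinement, $\hat\psi$ vanishes on partitions
with a singleton, and $\hat\psi=\psi$ on perfect matchings. Our sum equals
$\sum_\pi\hat\psi(\pi)S_\pi$, where $S_\pi$ is the sum of $\prod u_\nu$ over
all assignments that are constant on the blocks of $\pi$. We may assume that
$\pi$ has no singleton, and that no block contains two legs of one $u_\nu$,
since otherwise $S_\pi=0$.

If each summation variable occurs in at least two of some functions $y_\nu$,
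then
\begin{equation}\label{CS}
 \sum\prod_\nu|y_\nu|\le\prod_\nu\|y_\nu\|.
\end{equation}
This follows by summing out one variable at a time, using the
Cauchy--Schwarz inequality. There are now three cases.

Suppose that a block has at least three legs. Fix its vertex $i$ and apply
\eqref{CS} to the other variables. Each $u_\nu$ that meets the block
contributes $\|u_\nu(i,\cdot)\|$. One of these is $o(1)$ uniformly in $i$, by
\eqref{infl}, and the product of the others has a bounded sum over $i$.
Hence $S_\pi\to0$.

Suppose that $\pi$ is a perfect matching in which some, but not all, legs of
some $u_\nu$ are matched to another factor $u_{\nu'}$. Sum first over the
variables shared by these two. The result has norm at most
$C\|g\|_\flat\|u_{\nu'}\|=o(1)$, where $g$ is the polynomial corresponding to
$u_\nu$. Each remaining variable occurs in two of the remaining functions,
so \eqref{CS} gives $S_\pi\to0$.

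In the remaining case, $\pi$ pairs off whole factors of equal degree, and
$\hat\psi(\pi)=0$ unless every pair joins two different positions $q$.
Consider a pair $g,g'\in\cP_k$ with times $s\le t$. Its $k!$ matchings
together contribute $(s(1-t))^k\ip{g,g'}$, which tends to the covariance of
the corresponding variables $Y_{kj}(s)$ and $Y_{kj'}(t)$. The limit is
therefore the sum, over all pairings of the factors with no pair inside one
monomial, of the product of the covariances. This is the diagram formula for
the right side of \eqref{mom} \cite[Theorem 3.12]{GHS}.

\emph{Step 2: processes.} Each $g_{kj}$ is itself a monomial. By \eqref{mom}
and the method of moments, the finite-dimensional distributions of
$(g_{kj}[\cdot])_{k,j}$ converge to those of $(Y_{kj})_{k,j}$. For fixed
$\alpha$ and $t$, write $\Phi_\alpha(t)=P((Y_{kj}(t))_{k,j})$ with $P$ a
polynomial. Expanding the square and using \eqref{mom}, we get
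\[
 \E\bigl(e_\alpha[t]-P((g_{kj}[t])_{k,j})\bigr)^2\to0.
\]
Thus the joint finite-dimensional distributions of the $e_\alpha[\cdot]$
converge to those of the $\Phi_\alpha$.

Let $V_n(t):=(1-t)^{-|\alpha|}e_\alpha[t]$ and
$V(t):=(1-t)^{-|\alpha|}\Phi_\alpha(t)$. For $s<t\le\frac12$, Doob's
inequality and \eqref{mom} give
\[
 \limsup_n\E\sup_{s\le u\le t}|V_n(u)-V_n(s)|^4
 \le C\E|V(t)-V(s)|^4\le C(t-s)^2.
\]
The last step uses \eqref{orth} and the equivalence of the $L^2$ and $L^4$
norms for Gaussian polynomials of bounded degree \cite[Theorem 5.10]{GHS}.
Summing over a partition of $[0,\frac12]$ with small mesh shows that the
modulus of continuity of $V_n$ is asymptotically small in probability. The
interval $[\frac12,1]$ is handled by the symmetry in Lemma~\ref{Lmax}. By
\cite[Theorem 15.5]{Bill}, the $e_\alpha[\cdot]$ are tight, and so they
converge jointly to the continuous processes $\Phi_\alpha$.

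\emph{Step 3: the vertices $i_l$.} Delete from each $g_{kj}$ the terms that
contain some $x_{i_l}$. By \eqref{infl}, this changes every $g_{kj}$ and
every $e_\alpha$ by $o(1)$ in norm. It preserves \eqref{frame}, and by
Lemma~\ref{Lmax} it does not affect the conclusions. Now
\[
 e_{(\Lambda,m)}[t]=e_{(\emptyset,m)}[t]\prod_{l\in\Lambda}\xi_{i_l}(t),
\]
and the $\xi_{i_l}$ are independent of all $e_{(\emptyset,m)}[\cdot]$. By the
Skorohod representation theorem we may assume that $\xi_{i_l}=J_l$ and that
the convergence in Step 2 is a.s.\ uniform. Then $X_f\to Z_c$ uniformly.
The inner products are obtained from \eqref{mom} with $Q=2$ and
$t_1=t_2=\frac12$.
\end{proof}

\subsection{Existence of an expansion}
Fix a free ultrafilter $\cU$ on the set of values of $n$. Let $\cK_k$ be the
space of bounded sequences $f\nn\in\cP_k$, with the inner product
$\lim_\cU\ip{f\nn,g\nn}$, modulo sequences of norm $0$. This ultraproduct is
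a Hilbert space \cite{Heinrich}. The product $\diamond$ and the seminorm
$\|\cdot\|_\flat$ pass to the spaces $\cK_k$ and are continuous there. Thus
\[
 \cN_k:=\{f\in\cK_k:\|f\|_\flat=0\}
\]
is a closed subspace. Note that any countable family of numerical
$\cU$-limits are ordinary limits along a common subsequence.

A \emph{hub} is an element of $\cK_1$ of the form $(x_{i(n)})_n$. Two hubs
are equal or orthogonal. A \emph{frame} consists of a family of distinct
hubs and an orthonormal family in each $\cN_k$, $k\le r$. It defines
monomials by \eqref{mono}. These are orthonormal, by Lemma~\ref{Lmono}
applied along a subsequence.

\begin{lemma}\label{Lexp}
Every $f\in\cK_1\oplus\dots\oplus\cK_r$ has an expansion
$f=\sum c_\alpha e_\alpha$ in the monomials of a countable frame. For any
such expansion, $X_{f\nn}\dto Z_c$ along a subsequence.
\end{lemma}

\begin{proof}
The space $\cN_1$ is the orthogonal complement of the hubs. For $k\ge2$,
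$\cN_k$ is the orthogonal complement of all products $g\diamond h$ with
$g\in\cK_p$, $h\in\cK_{k-p}$ and $1\le p<k$. Both facts follow by choosing a
maximizer for each $n$, in the definition of $\|\cdot\|_\flat$ or in
\eqref{dual}. (The maximizing $p$ is constant on a set in $\cU$.)

Take the frame consisting of all hubs and an orthonormal basis of each
$\cN_k$. Since $x_i\diamond x_i=0$, a product of monomials is a multiple of
a monomial. By induction on $k$ and continuity of $\diamond$, the monomials
of weight $k$ form an orthonormal basis of $\cK_k$. Only countably many of
them occur in $f$, which proves the first assertion.

For the second, choose a subsequence along which any two hubs of the frame
are eventually distinct, \eqref{frame} holds for the whole frame, and
\[
 \Bigl\|f\nn-\sum_{\alpha\in F}c_\alpha e_\alpha\nn\Bigr\|^2
 \to\sum_{\alpha\notin F}c_\alpha^2
\]
for every finite set $F$. Lemma~\ref{Lmono} applies to the finite sums, and
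Lemma~\ref{Lmax} bounds the remainders in the supremum norm. The result
follows from \cite[Theorem 4.2]{Bill}.
\end{proof}

\section{Proofs of the limit theorems}\label{Spf}

By Lemma~\ref{Ltime}, we may replace $Z_n$ by $X_f$ when finding limits in
$D[0,1]$. A diagonal argument shows that, in each of our settings, the set
of all possible limit laws is closed under weak convergence.

\begin{proof}[Proof of Theorem~\ref{T3}]
(i) Lemma~\ref{Lexp} can be applied along any subsequence, and Parseval's
identity gives $\sum c_\alpha^2=1$. This proves tightness and the form of the
limit points.

For the converse, we may by closedness assume that $c$ has finite support.
Let $q\to\infty$, and use new variables for each object introduced. For each
relevant $l$, let $y_l$ be a variable $x_{i_l}$ minus the average of $q$
other variables. For each relevant $(k,j)$, let
$g_{kj}:=q^{-1/2}(z_1+\dots+z_q)$, where each $z_s$ is a product of $k$
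factors of the form $(x-x')/\sqrt2$. The flattenings are block diagonal, so
$\|g_{kj}\|_\flat=O(q^{-1/2})$ and \eqref{frame} holds.

In $e_\alpha$, replace $x_{i_l}$ by $y_l$ and delete the terms in which some
$z_s$ is repeated. Terms with different multisets of $z_s$ are orthogonal,
so this changes $e_\alpha$ by $O(q^{-1/2})$. The result $\tilde e_\alpha$ is
harmonic, being a sum of products of harmonic polynomials in disjoint sets
of variables. Put $F_k:=\sum_{|\alpha|=k}c_\alpha\tilde e_\alpha$. In
discrete time, define $w$ by \eqref{harm} with $h_0:=0$ and
$h_k:=F_k/\binom{n-k}{r-k}$. In continuous time, take
$w:=\sum_kF_k\bar x_1\cdots\bar x_{r-k}$, where each $\bar x_s$ is an average
of $q$ new variables. Expanding $w(x+t\one)$ then gives
$w_k=F_k+O(q^{-1/2})$. In both cases $Z_n\dto Z_c$, by Lemmas~\ref{Lmax}
and~\ref{Lmono}.

(ii) If all $\|f_k\|_\flat\to0$, then $f_k\in\cN_k$. Along any subsequence we
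may apply Lemma~\ref{Lexp} with $g_{k0}:=f_k/\|f_k\|$ for the non-zero $f_k$.
This shows that the limit points are Gaussian, and gives \eqref{gauss}.

Conversely, suppose that all limit points are Gaussian, but that
$\|f_k\|_\flat\ge\eps>0$ for some $k$ along a subsequence. Apply
Lemma~\ref{Lexp} to this subsequence. The resulting $Z_c$ is Gaussian and,
by \eqref{orth}, has the covariance of a process as in \eqref{gauss}. Hence
it is a.s.\ continuous. Its jump at $U_l$ is
\[
 \sum_{\alpha=(\Lambda,m):\ l\in\Lambda}
 c_\alpha U_l^{r-|\alpha|}\Phi_{(\Lambda\setminus\{l\},m)}(U_l).
\]
Conditioning on $U_l$ and using \eqref{orth}, we see that this vanishes a.s.\
only if all these $c_\alpha$ are $0$. Thus only indices with
$\Lambda=\emptyset$ occur.

Now $Z_c(\frac12)$ has a finite Wiener chaos expansion, in which
$\Phi_\alpha(\frac12)$ has order $\sum m_{kj}$. If the highest order present
is $d$, then $\mathbb P(|Z_c(\frac12)|>x)\ge\exp(-Cx^{2/d})$ for large $x$
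\cite[Theorem 6.12]{GHS}. Since $Z_c(\frac12)$ is normal, $d=1$. Hence
$f_k\in\cN_k$ for all $k$, a contradiction.
\end{proof}

For $0<t<1$, the limit points of $Z_n(t)$ are variables $Z_c(t)$. They are
centred, and their variances are the corresponding limits of
$\sum_kt^{2r-k}(1-t)^k\|f_k\|^2$, which are positive. By convergence of
types, $Z_n(t)$ is therefore asymptotically normal if and only if all its
limit points are normal. We use this below together with Cram\'er's theorem:
independent summands of a normal variable are normal or constant.

\begin{proof}[Proof of Theorem~\ref{T4}]
(i) For $f\in\cP_k$, put
\begin{equation}\label{sharp}
 \|f\|_\#:=\max_i\sum_{S\ni i}|f(S)|.
\end{equation}
This bounds all absolute row and column sums of the flattenings, so
$\|f\|_\flat\le\|f\|_\#$. Moreover,
\begin{equation}\label{rows}
 \sum_{S\ni i}w_k(S)=\binom{r-1}{k-1}w_1(i).
\end{equation}
Hence $\|w_k\|_\flat\le C\Delta$, and Lemma~\ref{Lsharp} gives
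$\|\dot w_k\|_\flat\le C\Delta$. Now apply Theorem~\ref{T3}(ii).

(ii) Since $w_k(S)\le w_1(i)$ for $i\in S$, \eqref{rows} gives
$\|w_1\|^2\le\sigma^2\le C\|w_1\|^2$. Thus \eqref{noether} is equivalent to
$\Delta=o(\sigma)$, and sufficiency follows from (i).

Label the vertices so that $w_1(1)\ge w_1(2)\ge\cdots$, and pass to a
subsequence along which $w_1(l)/\sigma\to\theta_l$ for every $l$. The
sequence $(\theta_l)$ is decreasing and $\sum\theta_l^2\le1$, so
$\sqrt K\theta_K\to0$ as $K\to\infty$. Split $f_k=f'_K+f''_K+f'''_K$
according to whether $S$ lies inside $[K]$, meets both $[K]$ and its
complement, or avoids $[K]$. If $S\not\subseteq[K]$, then
$w_k(S)\le w_1(K+1)$. By \eqref{rows} we thus have, in $\cK_k$,
\[
 \|f''_K\|^2\le C\theta_{K+1}\sum_{l\le K}\theta_l\le C\sqrt K\theta_{K+1},
 \qquad\|f'''_K\|_\flat\le C\theta_{K+1}.
\]
As $K\to\infty$, $f'_K$ converges to a series of monomials in the hubs
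$x_l$, and $f''_K\to0$. Hence $f'''_K$ converges to an element of $\cN_k$.
By Lemma~\ref{Lexp}, a further subsequence has a limit which is the sum of a
series $\Gamma$ in the $J_l$ and an independent process as in \eqref{gauss}.

If \eqref{noether} fails, we may choose the subsequence so that
$\theta_1>0$. Fix $t\in(0,1)$. Then $\Gamma(t)$ is not constant, since the
coefficient of $J_1(t)$ is $\theta_1t^{r-1}$. Let $\Gamma_K$ be the part of
$\Gamma(t)$ that involves only $J_1,\dots,J_K$. This is a martingale in $K$.
As a function of $K$ indicators, $\Gamma_K$ is the limit of
$\E(Z_n(t)\mid I_1(t),\dots,I_K(t))$. Changing $I_K(t)$ changes $X(t)$ by at
most $w_1(K)$, so $|\Gamma_K-\Gamma_{K-1}|\le\theta_K$. Consequently, by
Fatou's lemma and dominated convergence,
\[
 \log\E e^{x\Gamma(t)}\le\sum_l\log\cosh(x\theta_l)=o(x^2),\qquad x\to\infty.
\]
Thus $\Gamma(t)$ is not normal. By Cram\'er's theorem, neither is the limit
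of $Z_n(t)$.
\end{proof}

For edges we need some estimates which use that $A$ is a $0$--$1$ matrix.

\begin{lemma}\label{Lmat}
If $\beta\to\infty$, then $\max_i\sum_jM_{ij}^2\to0$. In continuous time
$\|M\|\op\to0$, and in discrete time
\[
 \|M\|\op\le C\min\bigl(\sqrt{\rho_n(1-\rho_n)},\,n/\beta\bigr)+o(1).
\]
\end{lemma}

\begin{proof}
Let $K>0$. At most $K^{-1}\sum_{d_i>K}d_i^2$ edges meet a vertex of degree
greater than $K$, and the other edges form a graph with degrees at most $K$.
Using the Frobenius norm for the first set of edges, we get
\begin{equation}\label{opA}
 \|A\|\op\le K+\Bigl(\frac2K\sum_{d_i>K}d_i^2\Bigr)^{1/2}.
\end{equation}
In continuous time, $\sum_jM_{ij}^2=d_i/\beta^2\le1/\beta$, and
$K=\beta^{2/3}$ gives $\|A\|\op\le C\beta^{2/3}$.

In discrete time, taking the complement of $G_n$ changes only the signs of
$v$ and $M$, so we may assume $\rho_n\le\frac12$. Then
$\beta^2\ge n\bar d/4$, and
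\[
 \beta^2\sum_jM_{ij}^2\le d_i+(n-1)\rho_n^2\le\beta+2\bar d
 \le\beta+8\beta^2/n.
\]
Take $K=2\bar d+\beta^{2/3}$. If $d_i>K$, then $d_i\le2\delta_i$, so
\eqref{opA} gives $\|A\|\op\le2\bar d+C\beta^{2/3}$. Hence
$\|M\|\op\le3\bar d/\beta+o(1)$. Finally,
$\bar d/\beta\le\min(2\sqrt{\rho_n},n/\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
\emph{Step 1: every subsequence has a further subsequence along which
\eqref{rel} holds and $Z_n\dto Z_\Theta$, for some $\Theta$.}

Label the vertices so that $|v_1|\ge|v_2|\ge\cdots$. Let $\lambda_j\nn$ be
the eigenvalues of $M$ in order of decreasing absolute value, with
orthonormal eigenvectors $\varphi_j$, which we regard as elements of
$\cP_1$. Pass to a subsequence along which $\|v\|$ converges,
$v_i\to\theta_i$, $\lambda_j\nn\to\lambda_j$, and $\ip{v,\varphi_j}\to\mu_j$
whenever $\lambda_j\ne0$. Put $\mu_j:=0$ otherwise. The last three relations
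in \eqref{rel} follow from $|v_i|\le i^{-1/2}$,
$|\lambda_j\nn|\le(2/j)^{1/2}$ and $\sum_j\ip{v,\varphi_j}^2\le1$.

From now on, consider only $j$ with $\lambda_j\neq0$. We have
$|\lambda_j\nn\varphi_j(i)|^2\le\sum_lM_{il}^2$, so $\varphi_j\in\cN_1$ by
Lemma~\ref{Lmat}. In $\cK_1$ and $\cK_2$, define
\[
 g_1:=f_1-\sum_i\theta_ix_i-\sum_j\mu_j\varphi_j,\qquad
 g_2:=f_2-\frac12\sum_j\lambda_j\,\varphi_j\diamond\varphi_j.
\]
The series converge by orthogonality. By \eqref{fedge},
$\|f_1-\sum_{i\le K}\theta_ix_i\|_\flat=|\theta_{K+1}|$, which tends to $0$.
Hence $g_1\in\cN_1$, and $g_1$ is orthogonal to the $\varphi_j$.

The flattening of
$f_2-\frac12\sum_{j\le K}\lambda_j\varphi_j\diamond\varphi_j$ is, up to
$o(1)$, the matrix $M-\sum_{j\le K}\lambda_j\varphi_j\varphi_j'$ with its
diagonal removed. The diagonal entries are uniformly $o(1)$, so the operator
norm is at most $|\lambda_{K+1}|+o(1)$. Hence $g_2\in\cN_2$.

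Let $a:=\|g_1\|$ and $b:=\|g_2\|$. We have expanded $f$ in the frame
consisting of the $x_i$, the $\varphi_j$, and (when defined) $g_1/a$ and
$g_2/b$. The corresponding $Z_c$ is $Z_\Theta$. Parseval's identity gives
\eqref{norm} and the first relation in \eqref{rel}, and Lemma~\ref{Lexp}
gives the convergence.

\emph{Step 2: the laws of $Z_\Theta(t)$, for infinitely many $t$, determine
the right sides of \eqref{rel}.}

Let $q:=t(1-t)$ and $s:=\sum\theta_i^2+\sum\mu_j^2+a^2$. The variance of
$Z_\Theta(t)$ is $st^2q+(1-s)q^2$, which determines $s$. The summands in
\eqref{ZT} are independent, and the product of their moment generating
functions converges near $0$. For $p\ge3$ and $\zeta\sim N(0,1)$, the $p$th
cumulant of $x(\zeta^2-1)+y\zeta$ is
$2^{p-1}(p-1)!\,x^p+2^{p-3}p!\,x^{p-2}y^2$. Hence
\begin{multline*}
 \cum_pZ_\Theta(t)=t^p\cum_p(J_1(t))\sum_i\theta_i^p
 +\frac{p!}2t^2q^{p-1}\sum_j\mu_j^2\lambda_j^{p-2}\\
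 +\frac{(p-1)!}2q^p\sum_j\lambda_j^p.
\end{multline*}
The coefficients of the three sums are polynomials in $t$ that vanish at
$t=1$ to the exact orders $1$, $p-1$ and $p$. They are therefore linearly
independent on every infinite set, which proves the claim.

\emph{Step 3: the right sides of \eqref{rel} determine the law of
$Z_\Theta$.}

They give all moments of three finite measures with bounded support, namely
those with masses $\theta_i^4$ at $\theta_i$, masses $\lambda_j^4$ at
$\lambda_j$, and masses $\mu_j^2\lambda_j^2$ at $\lambda_j$. Hence they
determine the non-zero $\theta_i$ and $\lambda_j$ with multiplicities, and
$\sum_{j:\lambda_j=x}\mu_j^2$ for every $x\ne0$. They then also determine
$a$ and $b$. Since the law of $(B_j)_{j:\lambda_j=x}$ is invariant under
orthogonal transformations, these data determine the law of $Z_\Theta$.

Step 1 gives tightness. It also gives (i)$\Rightarrow$(ii), because
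$Z_\Theta$ has no fixed discontinuity. Steps 1 and 2 give
(ii)$\Rightarrow$(iii). Steps 1 and 3 give (iii)$\Rightarrow$(i) and the
final assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
Along a subsequence as in Step 1, $\max_i|v_i|\to|\theta_1|$ and
$\|M\|\op\to|\lambda_1|$. If both limits are $0$, then $Z_\Theta$ is
Gaussian. Otherwise, for every $t\in(0,1)$, $Z_\Theta(t)$ has an independent
non-constant summand that is bounded on one side, and so it is not normal.
The process $Z_\Theta$ is continuous exactly when $\theta_1=0$. The
statements on $\|M\|\op$ follow from Lemma~\ref{Lmat}.
\end{proof}

\section{Graphs with a given limit}\label{Sreal}

We use the rounding theorem of Beck and Fiala \cite{BF}. Suppose that
finitely many numbers in $[0,1]$ are given, together with a family of sets of
their indices such that each index lies in at most $d$ sets. Then the
numbers can be rounded to $0$ or $1$ so that the sum over each set changes
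by at most $d$.

\begin{proof}[Proof of Theorem~\ref{T2}]
By Steps 2 and 3 above, the stated conditions depend only on the law of
$Z_\Theta$. For necessity we may therefore use the parameter from Step 1.

For sufficiency, we may by closedness assume that $\theta$ and $\mu$ have
finite support: truncate them and increase $a$ so that \eqref{norm} still
holds. Similarly, an admissible parameter with $\lambda=0$ and $b=0$ is a
limit of admissible ones with $b>0$. (In (ii), use a constant $W$ with
$\rho$ close to $0$ or $1$.) So we may assume $b>0$ in (i) and $\omega>0$ in
(ii).

(i) Lemma~\ref{Lmat} gives $\lambda=0$, and clearly $\theta_i\ge0$. Since
$d_i\le\beta$, we have $\sum_{i>K}d_i^2\ge2|E|-K\beta$. Divide by $\beta^2$
and let $n\to\infty$ and then $K\to\infty$. This gives $a^2\ge2b^2$.

Conversely, fix an integer $d>a^2/(2b^2)$ and let $q\to\infty$. Take disjoint
stars with $\lfloor\theta_iq\rfloor$ edges, and $(b^2+o(1))q^2$ further edges
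forming isolated edges and disjoint copies of $K_{d+1}$. Each of the further
edges contributes $2$ or $2d$ to $\sum d_i^2$, so we can choose the
proportions to make their total contribution $(a^2+o(1))q^2$. Then
$\beta\sim q$ and \eqref{rel} holds.

(ii) \emph{Necessity.} We have
\begin{equation}\label{bounds}
 -\rho_n\le\frac{\beta v_i}{n-1}\le1-\rho_n,\qquad
 \frac{n(n-1)\rho_n(1-\rho_n)}{\beta^2}=\|M\|\Fr^2\to\omega^2.
\end{equation}
Let $\theta_\pm:=\sup_i\max(\pm\theta_i,0)$. Then
$\theta_+\theta_-\le\omega^2$, which settles the case $\omega=0$. If
$\omega>0$ and $\lambda=0$, take $W\equiv\rho$ with
$\theta_+/\omega\le\sqrt{(1-\rho)/\rho}\le\omega/\theta_-$.

If $\lambda\ne0$, pass to a subsequence along which $G_n$ converges to a
graphon $W$, of density $\rho$ say. Lemma~\ref{Lmat} gives $0<\rho<1$. Then
\eqref{bounds} gives $\beta/n\to\kappa$ and the bounds on $\theta_i$. Since
$\sum\delta_i^2=O(n^2)=o(n^3)$, the graphon $W$ is $\rho$-regular. Cycle
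densities of bounded kernels are continuous in the cut distance, so
\begin{equation}\label{trace}
 (\beta/n)^p\tr M^p\to\tr(W-\rho)^p,\qquad p\ge3,
\end{equation}
where $W-\rho$ is regarded as an integral operator. This identifies its
non-zero eigenvalues as the non-zero $\kappa\lambda_j$.

\emph{Sufficiency.} We construct random graphs for which \eqref{rel} holds in
probability; suitable realizations then give the result. Let
$\zeta_1,\dots,\zeta_n$ be uniform on $[0,1]$ and let $\eta_1,\dots,\eta_n$
be random signs, all independent. Given these, let $G^0$ have independent
edges with probabilities $W(\zeta_i,\zeta_l)$, and let $A^0$ be its
adjacency matrix. Then $G^0\to W$ in probability. With probability tending
to $1$, all its degrees are $\rho n+O(n^{2/3})$, and we work on this event.

For $\lambda_j\ne0$, let $\chi_j$ be orthonormal eigenfunctions of $W-\rho$
with eigenvalues $\kappa\lambda_j$. They are bounded and have integral $0$.
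Define vectors
\[
 u_j:=n^{-1/2}(\chi_j(\zeta_i))_i,\qquad u_0:=n^{-1/2}(\eta_i)_i,\qquad
 y:=au_0+\sum_j\mu_ju_j,
\]
and target degrees $d_i^*:=\rho n+\kappa ny_i=\rho n+O(\sqrt n)$. With
$\eps:=n^{-1/6}$, put
\[
 z_{il}:=(1-\eps)A^0_{il}+\eps\rho+s_i+s_l,\qquad i\ne l,
\]
where the $s_i$ are chosen so that $\sum_{l\ne i}z_{il}=d_i^*$. These
equations prescribe values of size $O(n^{2/3})$ for $(n-2)s_i+\sum_ls_l$.
They have a unique solution, and $s_i=O(n^{-1/3})=o(\eps)$. Hence
$z_{il}\in[0,1]$ for large $n$.

Round the $z_{il}$ by the Beck--Fiala theorem, using as sets the pairs at
each vertex, the edges of $G^0$, and its non-edges. We get a graph with
degrees $d_i^*+O(1)$ that differs from $G^0$ in $O(\eps n^2)$ pairs.
Finally, for each of the finitely many $i$ with $\theta_i\ne0$, change the
edges at vertex $i$ so that its degree becomes
$(\rho+\kappa\theta_i)n+O(1)$. The other degrees change by $O(1)$. Let $G_n$
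be the resulting graph. The remaining limits are in probability.

We have $G_n\to W$, and $\bar d-\rho n$ is bounded in probability. Hence
$\|\delta/(\kappa n)-\sum_i\theta_i\mathbf e_i-y\|\to0$, where the
$\mathbf e_i$ are the coordinate vectors. The finitely many $\mathbf e_i$
and $u_j$ involved are asymptotically orthonormal. By \eqref{norm} and the
definition of $\kappa$, it follows that $\beta/(\kappa n)\to1$, and so
\begin{equation}\label{vapprox}
 \Bigl\|v-\sum_i\theta_i\mathbf e_i-au_0-\sum_j\mu_ju_j\Bigr\|\to0.
\end{equation}
Since $\max_i|y_i|\to0$, this gives the first two relations in \eqref{rel}.
The third follows from \eqref{trace}.

For the fourth, let $M^0:=(A^0-\rho(\one\one'-\mathrm{Id}))/(\kappa n)$, so
that $\|M-M^0\|\Fr\to0$. Given $\zeta_i$, the terms
$(A^0_{il}-\rho)\chi_j(\zeta_l)$, $l\ne i$, are independent and bounded,
with mean $\kappa\lambda_j\chi_j(\zeta_i)$. Hence
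$\E\|M^0u_j-\lambda_ju_j\|^2=O(1/n)$. In the same way
$\E\|M^0u_0\|^2=O(1/n)$, and clearly $\|M^0\mathbf e_i\|^2=O(1/n)$. Since
$\|M\|\op\le\sqrt2$, \eqref{vapprox} now yields
$v'M^pv\to\sum_j\mu_j^2\lambda_j^p$.
\end{proof}

\appendix
\section{Reduction to continuous time}\label{App}

\begin{lemma}\label{Ltime}
In discrete time, the Skorohod distance between $Z_n$ and $X_f$ tends to $0$
in probability.
\end{lemma}

\begin{proof}
If $x\in\{0,1\}^n$ has $m$ ones, then \eqref{harm} gives
$w(x)=\sum_k\binom{m-k}{r-k}h_k(x)$, with the binomial coefficient read as a
polynomial in $m$. For $k\ge1$, the mean of $h_k(x)$ over such $x$ is a
multiple of $h_k(\one)=h_k(0)=0$. Let $N(t):=\sum_iI_i(t)$. Since $f_k$ is
harmonic, its value at $(I_i(t))_i$ is $f_k[t]$. Hence
\[
 Z_n(N(t)/n)=\sum_{k=1}^r\binom{N(t)-k}{r-k}\binom{n-k}{r-k}^{-1}f_k[t].
\]
By the Glivenko--Cantelli theorem, the coefficients tend uniformly to
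$t^{r-k}$. With Lemma~\ref{Lmax}, this gives
$\sup_t|Z_n(N(t)/n)-X_f(t)|\to0$ in probability.

Let $\gamma$ be the piecewise linear homeomorphism of $[0,1]$ with
$\gamma(m/n)=\tau_m$ for $0\le m<n$ and $\gamma(1)=1$. Then
$\sup_t|\gamma(t)-t|\to0$ in probability. For $t<1-1/n$ we have
$Z_n(t)=Z_n(N(\gamma(t))/n)$. For the remaining $t$, each side is either
$Z_n(1)=0$ or $Z_n(1-1/n)$. The latter differs from $X_f(\tau_{n-1})$ by a
term tending to $0$ in probability. Since $\tau_{n-1}\to1$,
Lemma~\ref{Lmax} shows that $X_f(\tau_{n-1})\to0$ in probability. Hence
$\sup_t|Z_n(t)-X_f(\gamma(t))|\to0$ in probability.
\end{proof}

\begin{lemma}\label{Lsharp}
With the norm \eqref{sharp}, $\|\dot w_k\|_\#\le C\|w\|_\#$ for $1\le k\le r$.
\end{lemma}

\begin{proof}
By \eqref{comm},
$\partial(\partial^*)^mh_j=m(n-2j-m+1)(\partial^*)^{m-1}h_j$. We have
$w=\sum_j(\partial^*)^{r-j}h_j/(r-j)!$ and $w_k=\partial^{r-k}w/(r-k)!$, and
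therefore
\[
 w_k=\sum_{j=0}^k\binom{n-j-k}{r-k}\frac{(\partial^*)^{k-j}h_j}{(k-j)!}.
\]
Here $\|w_k\|_\#\le C\|w\|_\#$. The constant $h_0$ is the average weight, so
$|h_0|\le Cn^{1-r}\|w\|_\#$ and
$\|(\partial^*)^kh_0\|_\#\le Cn^{k-r}\|w\|_\#$. For $j\ge1$ we have
$\|(\partial^*)^{k-j}h_j\|_\#\le Cn^{k-j}\|h_j\|_\#$. Solving for the term
$j=k$, we get $\|h_k\|_\#\le Cn^{k-r}\|w\|_\#$ by induction on $k$.
\end{proof}

\end{document}
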